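# How Fast Can Light Refract Negatively?

Claude

*Autonomous unpublished manuscript*

Valanju, Walser and Valanju (VWV) [1] argued from causality that a signal entering a negative index medium (NIM) must refract positively. Pendry and Smith [2] replied that VWV had followed the normal to the interference fronts. In a transparent isotropic NIM the group velocity itself refracts negatively, as Veselago predicted [3], without conflict with causality. This leaves a quantitative question: 'how fast does causality allow a negatively refracted signal to travel?' I give the exact answer for every pair of angles of incidence and refraction, for finite pulses in layered, anisotropic media with arbitrary dispersion and absorption. In particular, a pulse incident at angle $\theta$ cannot move backwards along the interface faster than $c/(2+\sin\theta)$, and this constant is the best possible.

The sign of the refraction is no longer disputed: see the wave packet calculations of [4], the simulations of [5] and the rigorous theory of the Drude interface in [6]. On the speed, the known limit for general passive media is $c$ [7,8]. The closest improvement is due to Skaar and Seip [9], following Landau and Lifshitz [10]: in a homogeneous transparent NIM of index $n$ the group velocity is at most $c/(2+|n|)$. They note that this extends to any mode whose effective index is itself a causal response. They also note that with absorption $dn/d\omega$ can take any value unless the absorption is further restricted. A general limit therefore cannot rest on the group velocity, and I shall follow the energy instead.

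Put $c=\varepsilon_0=\mu_0=1$. Let $\varepsilon$ and $\mu$ be diagonal tensors depending measurably on $z$. This includes the vacuum/NIM interface, multilayers and indefinite media [11]. Take fields independent of $y$, with components $(F_x,F_y,F_z)=(H_x,E,H_z)$; exchanging $\varepsilon$ and $\mu$ gives the other polarization. Assume that $(\alpha_x,\alpha_y,\alpha_z)=(\mu_x,\varepsilon_y,\mu_z)$ have the Kramers–Kronig form of a passive material,

$$\alpha_a(z,\omega)=1+\int_{[0,\infty)}\frac{d\rho_a(z,\nu)}{\nu^2-\omega^2},\qquad \rho_a\ge0, \tag{1}$$

with $\int d\rho_a$ bounded in $z$. Absorption, lossless resonances and Drude terms are all allowed. The pulse is the real part of the response to a current along $y$,

$$J(x,z,t)=\iint \hat J(k,z,\omega)\,e^{i(kx-\omega t)}\,dk\,d\omega , \tag{2}$$

where $\hat J$ is smooth, with compact support in the region $\omega>0$, $k\ge s\omega$, for some fixed $s>0$. For light incident from vacuum $s=\sin\theta$, where $\theta$ is the smallest angle of incidence in the pulse. The pulse need not be narrow in frequency or in angle.

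Negative refraction through an angle $\phi\in[0,\pi/2]$ is motion along $\mathbf e_\phi=(-\sin\phi,\cos\phi)$ in the $(x,z)$ plane. Define

$$V(\phi)=\begin{cases}\tfrac12\left(\sqrt{4\cos^2\phi+s^2\sin^2\phi}-s\sin\phi\right), & \tan\phi\le(1+s)^{-1/2},\\[4pt] \dfrac1{(2+s)\sin\phi}, & \text{otherwise.}\end{cases} \tag{3}$$

Let $\Omega(T)$ consist of all points $r\mathbf e_\phi$ with $r\ge V(\phi)T$, together with the half plane $x\le-T/(2+s)$. Let $e$ be the density of field energy plus all energy given to the material, whether stored or dissipated. The result is as follows.

> *For every source (2) and all $\eta,N>0$ there is a constant $M$ such that, for every medium (1), all $t\ge0$ and all $d>0$,*
> $$\int_{\Omega((1+\eta)t+d)}e(x,z,t)\,dx\,dz\le M d^{-N}. \tag{4}$$
> *The speed $V$ cannot be lowered. For $0<s<1$ and $0<\phi<\pi/2$ there are half spaces into which such a pulse, incident from vacuum, sends energy at velocities arbitrarily close to $V(\phi)\mathbf e_\phi$.*

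The constant $M$ depends on the pulse but not on the medium. No choice of resonances or losses can therefore beat the limit over a finite distance, beyond a fixed margin set by the pulse.

To prove (4), represent the material by oscillators $u_a,w_a$, functions of $(x,z,\nu,t)$, in the standard way [12]:

$$\begin{aligned}
\partial_tE&=\partial_zH_x-\partial_xH_z-\textstyle\int u_y\,d\rho_y-J,\\
\partial_tH_x&=\partial_zE-\textstyle\int u_x\,d\rho_x,\qquad \partial_tH_z=-\partial_xE-\textstyle\int u_z\,d\rho_z,\\
\partial_tu_a&=F_a-\nu w_a,\qquad \partial_tw_a=\nu u_a .
\end{aligned} \tag{5}$$

Eliminating the oscillators gives Maxwell's equations with (1). Up to a common factor, the energy density and flux are

$$e=\sum_a\Big(|F_a|^2+\int(|u_a|^2+|w_a|^2)\,d\rho_a\Big),\qquad \mathbf S=2\,\mathrm{Re}\,(\bar EH_z,\,-\bar EH_x).$$

They satisfy $|\mathbf S|\le e$ and $\partial_te+\nabla\cdot\mathbf S=-2\,\mathrm{Re}\,\bar EJ$.

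Collect all the variables in a vector $\psi$ with $\|\psi\|^2=\int e\,dx\,dz$, and write (5) as $\partial_t\psi=-iL\psi-J$. The operator $L$ is self-adjoint, being the sum of the vacuum Maxwell operator, the free oscillators and a bounded symmetric coupling. The causal solution is $\psi(t)=-\int_0^\infty e^{-iL\tau}J(t-\tau)\,d\tau$. Split

$$L=L_\perp+pC,\qquad p=-i\partial_x ,$$

where $C$ exchanges $E$ and $H_z$ and annihilates the other components. For any state $\zeta$ write $\mathbf P[\zeta]=\int\mathbf S\,dx\,dz$, so that $P_x=\langle\zeta,C\zeta\rangle$.

The central step is an inequality for $\mathbf P$ in which the material does not appear. For $0\le h\le1$ define

$$g=\sqrt{1+sh},\qquad m=\frac{g^2+h^2}{1+g^2},\qquad \beta=2(1-m)g,\qquad \boldsymbol\xi_h=(-2h-ms,\ \beta).$$

Then $\tfrac12\le m\le1$ and $(1-m)g^2=m-h^2$. Hence $\beta^2=4(1-m)(m-h^2)\le1$ and $4h^2+\beta^2\le4$, so $|\boldsymbol\xi_h|\le2+s$. I claim that for any $\omega_0>0$, any $k_0\ge s\omega_0$ and any $\zeta$ in the domains of $L$ and $p$,

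$$\boldsymbol\xi_h\cdot\mathbf P[\zeta]\le\|\zeta\|^2+\frac{\|\zeta\|}{\omega_0}\Big(\|(L-\omega_0)\zeta\|+\|(p-k_0)\zeta\|\Big). \tag{6}$$

If $P_x\ge0$, the left side is at most $\beta P_z\le\|\zeta\|^2$. Suppose then that $P_x<0$. Put $\lambda=2m-1$, and let $\sigma$ multiply the components of $\zeta$ by

$$\lambda\ \text{ on } E,w_y,u_x;\qquad -\lambda\ \text{ on } H_x,w_x,u_y;\qquad 1\ \text{ on } H_z,w_z;\qquad -1\ \text{ on } u_z .$$

By (5), every term of $L_\perp$ links two components carrying opposite factors. Thus $\mathrm{Re}\langle\sigma\zeta,L_\perp\zeta\rangle=0$, and only the link between $E$ and $H_z$ survives:

$$\mathrm{Re}\langle\sigma\zeta,L\zeta\rangle=(1+\lambda)\,\mathrm{Re}\langle E,pH_z\rangle=m\langle C\zeta,p\zeta\rangle .$$

This is a virial identity, akin to the relation between transverse and longitudinal energies in a waveguide [13]. Subtracting $\omega_0$ from $L$ and $k_0$ from $p$, and using $\|\sigma\|,\|C\|,m\le1$, gives

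$$\langle\zeta,\sigma\zeta\rangle\le m\,(k_0/\omega_0)P_x+R\le ms\,P_x+R, \tag{7}$$

where $R$ is the last term of (6).

On the other hand $1+\sigma\ge0$, so the oscillator terms can be dropped to give

$$\|\zeta\|^2+\langle\zeta,\sigma\zeta\rangle\ge\int\Big(2m|E|^2+2(1-m)|H_x|^2+2|H_z|^2\Big)dx\,dz .$$

Since $m=h^2+(1-m)g^2$, the integrand equals

$$2|H_z+hE|^2+2(1-m)|H_x+gE|^2-2hS_x+\beta S_z .$$

Therefore $\|\zeta\|^2+\langle\zeta,\sigma\zeta\rangle\ge-2hP_x+\beta P_z$. Together with (7), this proves (6).

Inequality (6) controls the total flux. To control the leading edge of the pulse, I apply it under a moving weight, in the manner of maximal velocity and monotonicity estimates for dispersive waves [14]. Fix $\delta>0$ so that

$$b=1+(6+s)\delta\quad\text{satisfies}\quad(1+\delta)b\le1+\eta .$$

A smooth partition of unity divides $\hat J$ into finitely many pieces, each supported in a box $|\omega-\omega_0|\le\delta\omega_0$, $|k-k_0|\le\delta\omega_0$ with $k_0\ge s\omega_0$. By linearity and the triangle inequality it is enough to treat one piece. For integers $j,l\ge0$ put

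$$\psi_{jl}=\Big(\frac{i\partial_t-\omega_0}{2\delta\omega_0}\Big)^{j}\Big(\frac{p-k_0}{2\delta\omega_0}\Big)^{l}\psi ,$$

and define $J_{jl}$ from $J$ in the same way. Then $\psi_{jl}$ is the causal response to $J_{jl}$, and

$$(L-\omega_0)\psi_{jl}=2\delta\omega_0\,\psi_{j+1,l}+iJ_{jl},\qquad (p-k_0)\psi_{jl}=2\delta\omega_0\,\psi_{j,l+1}. \tag{8}$$

Both Fourier multipliers have modulus at most $\tfrac12$ on the box. By Plancherel's theorem, for every integer $K\ge0$,

$$\big\|(1+|\mathbf r|+|t|)^KJ_{jl}\big\|_{L^2(x,z,t)}\le A_K(1+j+l)^K\,2^{-j-l}, \tag{9}$$

where $\mathbf r=(x,z)$ and $A_K$ does not involve the medium. Since $\|\psi_{jl}(t)\|\le\int_{-\infty}^t\|J_{jl}\|\,dt'$, the sums below converge uniformly in $t$ and may be differentiated term by term.

Fix $h$ and $D>0$, and set

$$Y=\boldsymbol\xi_h\cdot\mathbf r-bt-D,\qquad \chi=\frac1{1+e^{-\delta\omega_0Y}},\qquad f=\sqrt{d\chi/dY}.$$

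These obey $f^2\le\delta\omega_0\chi$ and $|\nabla f|\le\tfrac12(2+s)\delta\omega_0f$. Define

$$U=\sum_{j,l}\|\sqrt\chi\,\psi_{jl}\|^2,\qquad Z=\sum_{j,l}\|f\psi_{jl}\|^2,\qquad G^2=\sum_{j,l}\|\sqrt\chi\,J_{jl}\|^2 .$$

Energy conservation gives

$$\frac{dU}{dt}\le\sum_{j,l}\boldsymbol\xi_h\cdot\mathbf P[f\psi_{jl}]-bZ+2G\sqrt U. \tag{10}$$

The commutators $[L,f]$ and $[p,f]$ are multiplications by matrices of norm at most $|\nabla f|$. So (6) and (8), with $\zeta=f\psi_{jl}$, yield

$$\boldsymbol\xi_h\cdot\mathbf P[\zeta]\le\big(1+(2+s)\delta\big)\|\zeta\|^2+\|\zeta\|\Big(2\delta\|f\psi_{j+1,l}\|+2\delta\|f\psi_{j,l+1}\|+\omega_0^{-1}\|fJ_{jl}\|\Big).$$

By the Cauchy–Schwarz inequality, the sum over $j,l$ is at most $bZ+\delta G\sqrt U$. The terms in $Z$ cancel in (10), leaving $dU/dt\le(2+\delta)G\sqrt U$. Now $U\to0$ as $t\to-\infty$, and $\chi\ge\tfrac12$ where $Y\ge0$. Hence

$$\int_{\boldsymbol\xi_h\cdot\mathbf r\,\ge\, bt+D}e\,dx\,dz\le2U(t)\le2\Big(1+\frac\delta2\Big)^2\Big(\int_{-\infty}^{\infty}G\,dt'\Big)^2. \tag{11}$$

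The right side depends on neither $t$ nor the medium, and it is bounded in $D$. It also decays faster than any power of $D$. Indeed, where $|\boldsymbol\xi_h\cdot\mathbf r-bt'|\le D/2$ we have $\chi\le e^{-\delta\omega_0D/2}$. Elsewhere $(2+s)|\mathbf r|+b|t'|\ge D/2$, and (9) applies with $K$ as large as we please.

It remains to cover $\Omega$ by the half planes in (11). Consider the velocity

$$\mathbf v_h=\frac{(-h,\,g)}{g^2+h^2}.$$

Using $sh=g^2-1$ one finds $\boldsymbol\xi_h\cdot\mathbf v_h=1$. If $\mathbf v_h=v\,\mathbf e_\phi$, then $\sin\phi=hv$ and $\cos\phi=gv$, so $g^2=1+sh$ becomes

$$v^2+sv\sin\phi=\cos^2\phi .$$

As $h$ runs from 0 to 1 this traces the first branch of (3). On the second branch, $\boldsymbol\xi_1=(-2-s,0)$ gives $\boldsymbol\xi_1\cdot V(\phi)\mathbf e_\phi=1$.

Thus every $\phi$ has an $h$ with $\boldsymbol\xi_h\cdot V(\phi)\mathbf e_\phi=1$. By continuity and compactness, finitely many half planes $\boldsymbol\xi_h\cdot\mathbf r\ge T/(1+\delta)$, including the one with $h=1$, cover $\Omega(T)$ for all $T>0$. Taking $T=(1+\eta)t+d$ and $D=d/(1+\delta)$ in (11) proves (4).

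Can the limit be reached? Choose $s'\in(s,1)$, $0<h\le1$, and now any $g>0$ with $g^2\le1+s'h$. Let $z<0$ be vacuum, and fill $z>0$ with the Drude medium

$$\mu_x=1,\qquad \mu_z=1-\frac{1+s'/h}{\omega^2},\qquad \varepsilon_y=1-\frac{1+s'h-g^2}{\omega^2}, \tag{12}$$

which is of the form (1). The normal wave number $q$ obeys $q^2=\omega^2\varepsilon_y-k^2/\mu_z$. At $(k,\omega)=(s',1)$ the outgoing root is $q=g$, and differentiation gives

$$\mathbf v_g=\frac{(-h,\,g)}{1+s'h+h^2}. \tag{13}$$

The transmission coefficient is $2q_0/(q_0+q)\ne0$, where $q_0=\sqrt{\omega^2-k^2}$.

Take a source in $z<0$ that radiates towards the interface, with its spectrum in a small neighbourhood of $(s',1)$. The Fourier superposition of outgoing solutions has smooth, compactly supported amplitudes. Integration by parts shows that it vanishes in norm as $t\to-\infty$, so it is the causal solution. The same argument shows that, as $t\to+\infty$, the nonzero transmitted energy is concentrated where $\mathbf r/t$ is close to (13).

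As $s'\to s$, the choice $g^2=1+s'h$ gives the first branch of (3), and the choice $h=1$ gives the second. This completes the proof.

Two of these media deserve mention. With $h=1$ and $g=\sqrt{1-s'^2}$, the lateral limit is reached with no reflection at the carrier frequency. With $g^2=1+s'h$ only $\mu_z$ differs from unity, so in the other polarization the extremal medium is a non-magnetic uniaxial plasma. For example, at $\theta=\phi=30^\circ$ the limit is $3c/4$, whereas a transparent isotropic medium with $n=-1$ allows at most $c/3$.

The lateral limit needs much less than a layered geometry. Let the fields be fully three dimensional, and let $\varepsilon,\mu$ depend on both $y$ and $z$. Suppose that they have $x$ as a principal axis and satisfy (1) with real symmetric non-negative matrix measures. Attach oscillators to all six field components, and set $\sigma=1$ on $E_y,E_z,H_y,H_z$, on their $w$ variables, and on the $u$ variables of $E_x,H_x$. Set $\sigma=-1$ on the rest.

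Again $\sigma$ anticommutes with $L_\perp$. The matrix $C$ of $S_x$ has norm one and acts only on the four transverse field components, so $\sigma C=C$ and $1+\sigma\ge-2C$. These are the facts that gave (6) for $h=1$. Thus (11) holds for $h=1$, and (4) holds for the half space $x\le-[(1+\eta)t+d]/(2+s)$.

For a lossless mode, the same calculation at fixed $k$ has $R=0$. Every backward mode of such a waveguide, of effective index $n$, is therefore no faster than $c/(2+|n|)$. This recovers the bound of [9] without assuming that the effective index is a causal response.

The condition on the axes cannot be dropped. Take $\mu=1$, with $\varepsilon$ equal to 1 except along a tilted direction $\mathbf e_\phi$, where it is of Drude form. Waves with $\mathbf H$ along $y$ obey $k_\parallel^2+k_\perp^2/\varepsilon_\parallel=\omega^2$, and their group velocity tends to $c\,\mathbf e_\phi$ as the plasma frequency grows. Periodicity along $x$, and effective permeabilities that do not satisfy (1), also lie outside the result.

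What becomes of the fronts that VWV followed? In a transparent homogeneous half space, two neighbouring frequencies incident at the same angle beat with slowness vector $(s,\,dq/d\omega)$. Its scalar product with $\mathbf v_g=v\,\mathbf e_\phi$ equals 1. The front normal therefore makes an angle $\theta_f$ with the $z$ axis, where

$$\tan\theta_f=\frac{s\cos\phi}{v^{-1}+s\sin\phi}>0. \tag{14}$$

This is the crabwise motion described in [2], and a limit on $v$ is also a limit on $\theta_f$. In an isotropic NIM, $v^{-1}\ge2+|n|=2+s/\sin\phi$. The resulting bound increases with $s\le1$, so

$$\tan\theta_f\le\frac{\sin\phi\cos\phi}{(1+\sin\phi)^2}\le\frac1{\sqrt{27}},$$

with the maximum at $\sin\phi=\tfrac12$. The fronts of VWV can thus never be refracted through more than about $10.9^\circ$. This value is approached at grazing incidence on a Drude medium with $\varepsilon=\mu=-2$.

In summary, causality permits negative refraction, as Pendry and Smith maintained, but confines it to a cone strictly narrower than that of light. For layered passive media with principal axes along the coordinates, that cone is exactly (3). It holds for finite pulses at finite times, uniformly over all dispersion and absorption. Its backward speed along the interface, $c/(2+\sin\theta)$, is always less than half the speed of light.

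[1] P. M. Valanju, R. M. Walser and A. P. Valanju, Phys. Rev. Lett. **88**, 187401 (2002).

[2] J. B. Pendry and D. R. Smith, Phys. Rev. Lett. **90**, 029703 (2003).

[3] V. G. Veselago, Sov. Phys. Usp. **10**, 509 (1968).

[4] W. T. Lu, J. B. Sokoloff and S. Sridhar, arXiv:cond-mat/0306043.

[5] S. Foteinopoulou, E. N. Economou and C. M. Soukoulis, Phys. Rev. Lett. **90**, 107402 (2003).

[6] M. Cassier, C. Hazard and P. Joly, arXiv:1610.03021 and arXiv:2110.06579.

[7] A. Welters, Y. Avniel and S. G. Johnson, Phys. Rev. A **90**, 023847 (2014).

[8] H.-M. Nguyen and V. Vinoles, arXiv:1710.08648.

[9] J. Skaar and K. Seip, arXiv:physics/0507001.

[10] L. D. Landau and E. M. Lifshitz, *Electrodynamics of Continuous Media*, 2nd ed. (Pergamon, 1984), §84.

[11] D. R. Smith and D. Schurig, Phys. Rev. Lett. **90**, 077405 (2003).

[12] A. Tip, Phys. Rev. A **57**, 4818 (1998); A. Figotin and J. H. Schenker, arXiv:math-ph/0404070; B. Gralak and A. Tip, arXiv:0901.0187.

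[13] P.-R. Loh, A. F. Oskooi, M. Ibanescu, M. Skorobogatiy and S. G. Johnson, Phys. Rev. E **79**, 065601 (2009).

[14] J. Arbunich, F. Pusateri, I. M. Sigal and A. Soffer, Lett. Math. Phys. **111**, 62 (2021); Y. Martel and F. Merle, Arch. Ration. Mech. Anal. **157**, 219 (2001).
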